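\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}_{\textup{prod}}}
\newcommand{\VMO}{\operatorname{VMO}_{\textup{prod}}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Bilinear commutators and product BMO]{Iterated commutators of bilinear singular integrals: a characterisation of product BMO}
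\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ferguson--Lacey characterisation of product BMO by iterated commutators has recently been disproved. We show that its lower bound holds for bilinear singular integrals, in any number of parameters. If the iterated commutators $C_b$ of a locally integrable function $b$ with the bilinear Riesz transforms, or with any elliptic families of smooth homogeneous bilinear singular integrals, are bounded for one triple $1<p,q,r<\infty$ with $1/p+1/q=1/r$, then
$$
\|b\|_{\BMO} \lesssim \max \|C_b\|_{L^p\times L^q\to L^r}.
$$
For a single second order bilinear Riesz transform in each parameter the two sides are comparable, and the comparison extends to the quasi--Banach range $r>1/2$. We also treat the off-diagonal range $1/r>1/p+1/q$ and compactness, and obtain a weak factorisation of the product Hardy space.
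\end{abstract}

\maketitle

\section{Introduction}
This paper is about necessary conditions for commutator estimates in the product space $\R^n=\R^{n_1}\times\dots\times\R^{n_t}$, $t\ge 2$. The operators are tensor products of bilinear singular integrals, which are the basic examples in the theory of Li, Martikainen and Vuorinen \cite{LMV1,LMV2}.

A \emph{kernel} on $\R^d$ is a function $K\in C^\infty(\R^{2d}\setminus\{0\})$ that is homogeneous of degree $-2d$ and has mean zero on the unit sphere. It defines the bilinear singular integral
$$
T_K(f,g)(x)=\pv\iint K(x-y,x-z)f(y)g(z)\ud y\ud z,
$$
whose symbol $m_K=(\pv K)^{\wedge}$ is smooth away from the origin and homogeneous of degree zero. Given $K=(K_1,\dots,K_t)$, where $K_i$ is a kernel on $\R^{n_i}$, the iterated commutator is
$$
C_b^K(f,g)(x)=\pv\iint \square b(x,y)\prod_{i=1}^t K_i(x_i-y_i,x_i-z_i)f(y)g(z)\ud y\ud z,
$$
where
$$
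\square b(x,y)=\sum_{U\subset\{1,\dots,t\}}(-1)^{|U|}\,b(y_U,x_{U^c}).
$$
Section \ref{ss:com} gives the precise meaning. With one parameter this would be the usual commutator $bT_K(f,g)-T_K(bf,g)$. With two parameters
$$
\square b(x,y)=b(x_1,x_2)-b(y_1,x_2)-b(x_1,y_2)+b(y_1,y_2)
$$
is the factor that appears in the kernel of the linear commutator $[[b,H_1],H_2]$.

We call a finite family $\calK$ of non-zero kernels on $\R^d$ \emph{elliptic} if the functions
$$
a_K(\eta):=m_K(0,\eta)-m_K(-\eta,\eta),\qquad K\in\calK,
$$
have no common zero in $\R^d\setminus\{0\}$. Each of the two families of bilinear Riesz transforms,
\begin{equation}\label{eq:riesz1}
\Big\{\frac{u_l}{|(u,v)|^{2d+1}}\Big\}_{l=1}^d \qquad\text{and}\qquad \Big\{\frac{v_l}{|(u,v)|^{2d+1}}\Big\}_{l=1}^d,
\end{equation}
is elliptic. Indeed, their symbols are multiples of $\xi_l/|(\xi,\eta)|$ and $\eta_l/|(\xi,\eta)|$, so that $a_K$ is a non-zero multiple of $\eta_l/|\eta|$. The second order Riesz kernel
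\begin{equation}\label{eq:riesz2}
\frac{u\cdot v}{|(u,v)|^{2d+2}}
\end{equation}
is elliptic on its own. Its symbol is a multiple of $\xi\cdot\eta/|(\xi,\eta)|^2$, and $a_K$ is a non-zero constant.

We fix elliptic families $\calK_i$ on $\R^{n_i}$ and write $\calK=\calK_1\times\dots\times\calK_t$. For $1<\sigma<\infty$ we set
$$
\|b\|_{\dot L^\sigma}=\inf\{\|b_0\|_{L^\sigma}\colon \square b_0=\square b \text{ almost everywhere}\}.
$$
Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $1<p,q,r<\infty$ and $b\in L^1_{\textup{loc}}(\R^n)$. If $1/r=1/p+1/q$, then
$$
\|b\|_{\BMO}\lesssim\max_{K\in\calK}\|C_b^K\|_{L^p\times L^q\to L^r}.
$$
If $1/r=1/p+1/q+1/\sigma$ with $1<\sigma<\infty$, the same estimate holds with $\|b\|_{\dot L^\sigma}$ on the left.
\end{thm}

We call a kernel \emph{doubly odd} if $K(-u,v)=K(u,-v)=-K(u,v)$. The kernel \eqref{eq:riesz2} is an example. For such kernels we have a characterisation.

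\begin{thm}\label{thm:two}
Suppose that the kernels in $\calK_1,\dots,\calK_t$ are doubly odd. Then both estimates of Theorem \ref{thm:main} are equivalences. Moreover, for $b\in\BMO$ we have
$$
\max_{K\in\calK}\|C_b^K\|_{L^p\times L^q\to L^r}\sim\|b\|_{\BMO}
$$
whenever $1<p,q<\infty$ and $1/2<r<\infty$ satisfy $1/p+1/q=1/r$.
\end{thm}

Let $\Pi^K$ be the trilinear operator determined by $\langle C_b^K(f,g),h\rangle=\int b\,\Pi^K(f,g,h)$. We write $H^1$ for the Chang--Fefferman product Hardy space, and $H^\rho=L^\rho$ for $\rho>1$.

\begin{cor}\label{cor:fact}
Let $1<p,q,s<\infty$ and $1/\rho=1/p+1/q+1/s\le1$. Every $F\in H^\rho$ has a norm convergent expansion
$$
F=\sum_{l=1}^\infty\Pi^{K^{(l)}}(f_l,g_l,h_l),\qquad \sum_{l=1}^\infty\|f_l\|_{L^p}\|g_l\|_{L^q}\|h_l\|_{L^s}\lesssim\|F\|_{H^\rho},
$$
with $K^{(l)}\in\calK$ and $f_l,g_l,h_l\in C_c^\infty(\R^n)$. For doubly odd kernels the infimum of the sums on the right is comparable to $\|F\|_{H^\rho}$.
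\end{cor}

A bilinear operator is compact if it maps pairs of bounded sets to relatively compact sets. We write $\VMO$ for the closure of $C_c^\infty(\R^n)$ in $\BMO$.

\begin{cor}\label{cor:comp}
Let $1<p,q,r<\infty$ and $1/p+1/q=1/r$. If $C_b^K\colon L^p\times L^q\to L^r$ is compact for every $K\in\calK$, then $b\in\VMO$. For doubly odd kernels the converse holds.
\end{cor}

\begin{rem}
Two questions are left open. First, we do not know whether $b\in\BMO$ is sufficient for the first order transforms \eqref{eq:riesz1}. The term $b(x_1,y_2)$ then leads to a tensor product of two flag paraproducts with different flags, which we cannot estimate. Second, when $r\le1$ we prove the lower bound only in the form given in Theorem \ref{thm:two}, where $b$ is known to be in $\BMO$.
\end{rem}

Li, Martikainen and Vuorinen \cite{LMV2} proved that the first order commutator of a bilinear bi-parameter singular integral with a little BMO function is bounded in the range $r>1/2$. Little BMO is defined by a condition on rectangles. Iterated commutators are tied to the larger product BMO space of Chang and Fefferman \cite{CF1,CF2}, whose definition involves all open sets. This is what makes lower bounds difficult.

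In one parameter the linear characterisation is due to Coifman, Rochberg and Weiss \cite{CRW}, and bilinear versions were found by Chaffee \cite{Ch} and Li--Wick \cite{LW}. Ferguson and Lacey \cite{FL} stated that the norm of $[[b,H_1],H_2]$ dominates $\|b\|_{\BMO}$. Extensions to more parameters, to Riesz transforms and to compactness followed in \cite{LT,LPPW,LTW}. Holmes, Treil and Volberg \cite{HTV} showed that a step in the proof fails. In December 2026 Limani--Perfekt--Rydhe \cite{LPR}, Ma--Lu--Zu \cite{MLZ} and Domelevo--Petermichl--Volberg \cite{DPV} gave counterexamples to the statement itself. Weak factorisation on the bidisc fails with it, and so does the characterisation of compactness \cite{MLZ}. The results above give true bilinear counterparts of all three statements. For linear off-diagonal results see Hyt\"onen \cite{Hy} and Airta et al.\ \cite{AHLMO}.

The second input is what separates the bilinear problem from the linear one. Suppose that the wavelet expansion of $g$ only involves rectangles inside a set $\Omega$. As the kernel is smooth in $z$, the cancellation of $g$ suppresses all scales of the kernel that reach far outside $\Omega$. The form $\langle C_b^K(f,g),h\rangle$ then hardly notices the values of $f$ and $h$ away from $\Omega$, and we can take $f=h=1$. What remains is the pairing of $b$ with a linear multiplier of $g$, whose symbol is $a_{K_1}\otimes\dots\otimes a_{K_t}$. We control the errors by an induction on the parameters, modelled on the work of Journ\'e \cite{Jo1,Jo2} and Pipher \cite{Pi}, which uses nothing about $b$ except the assumed commutator bound. Some regularity in $z$ is indispensable: the singular kernel $\delta_0(v)/u$ produces a multiple of $g\cdot[[b,H_1],H_2]f$, to which the counterexamples apply.

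\section{Definitions and preliminaries}
\subsection{Basic notation}
Implicit constants may depend on the dimensions, the exponents and the kernels. For $V\subset\{1,\dots,t\}$ we write $\R^V=\prod_{i\in V}\R^{n_i}$ and $x_V=(x_i)_{i\in V}$. The space $\R^\emptyset$ is a point of mass one. A rectangle in $\R^V$ is a product of cubes, one from each factor. The side length of a cube $I$ is $\ell(I)$, and $I^{(k)}$ is the $k$th ancestor of a dyadic cube. Averages are written $\langle f\rangle_Q$, and $e_\xi(x)=e^{2\pi i\xi\cdot x}$. For an indexed family of functions we abbreviate
$$
\|F_\nu\|_{L^p(\ell^2)}=\Big\|\Big(\sum_\nu|F_\nu|^2\Big)^{1/2}\Big\|_{L^p(\R^n)}.
$$

\subsection{Maximal functions}
Let $M=M_1\cdots M_t$, where $M_i$ is the Hardy--Littlewood maximal operator in $x_i$. It dominates the averages over all rectangles. Iterating the Fefferman--Stein inequality gives
\begin{equation}\label{eq:FS}
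\|MF_\nu\|_{L^p(\ell^2)}\lesssim\|F_\nu\|_{L^p(\ell^2)},\qquad 1<p<\infty.
\end{equation}
For $\Omega\subset\R^V$ let $\Omega^*$ be the union of the dyadic rectangles $R\subset\R^V$ with $|R\cap\Omega|>|R|/2$. Then $|\Omega^*|\lesssim|\Omega|$, and $1_{Q\times\Omega^*}\le 2M1_{Q\times\Omega}$ for all rectangles $Q\subset\R^{V^c}$.

\subsection{Wavelets and Hardy spaces}
In each $\R^{n_i}$ we fix an orthonormal basis $(\psi_I)$ of $C^1$ Daubechies wavelets whose moments of order less than $L:=3n+2$ vanish. There is $c\ge1$ so that $\psi_I$ is supported in $cI$. Each dyadic cube carries finitely many wavelets, and we omit the index that distinguishes them. For a dyadic rectangle $R=\prod_{i\in V}I_i$ let $\psi_R=\bigotimes_{i\in V}\psi_{I_i}$. The square function of $g=\sum_R g_R\psi_R$ is
$$
Sg=\Big(\sum_R|g_R|^2\frac{1_R}{|R|}\Big)^{1/2}.
$$
We use the following standard facts, see \cite{CF1,CF2,HLW}. For $1\le\rho<\infty$ we have $\|g\|_{H^\rho}\sim\|Sg\|_{L^\rho}$, and for $\rho>1$ this extends to $\ell^2$-valued functions. Tensor products of Mihlin multipliers are bounded on $H^\rho$. We have $\|g\|_{L^1}\lesssim\|g\|_{H^1}$. If $g$ is supported in a rectangle $R$ and has integral zero in each variable $x_i$, then $\|g\|_{H^1}\lesssim|R|^{1/2}\|g\|_{L^2}$.

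\subsection{BMO spaces}\label{ss:bmo}
Let $\calT$ consist of the functions in $C_c^\infty(\R^n)$ that have integral zero in each variable $x_i$. This space is dense in every $H^\rho$. For $b\in L^1_{\textup{loc}}$ and $1<\sigma\le\infty$ set
$$
\|b\|_{(\sigma)}=\sup\Big\{\Big|\int b\phi\Big|\colon \phi\in\calT,\ \|\phi\|_{H^{\sigma'}}\le1\Big\}.
$$
By Chang--Fefferman duality $\|b\|_{(\infty)}$ is the product BMO seminorm, and we take this as the definition of $\|b\|_{\BMO}$. A function annihilates $\calT$ exactly when $\square b=0$ almost everywhere. Hence $\|b\|_{(\sigma)}=\|b\|_{\dot L^\sigma}$ for $\sigma<\infty$, by the Hahn--Banach theorem.

Fix $\zeta_i\in C_c^\infty(\R^{n_i})$ with $\zeta_i\ge0$ and $\int\zeta_i=1$. Let $P$ be the product of the operators $\phi\mapsto\phi-\zeta_i\otimes\int\phi\ud x_i$. It projects $C_c^\infty$ onto $\calT$. Applying $P$ to approximations by sums of tensor products, we see that in the definition of $\|b\|_{(\sigma)}$ it is enough to use finite sums of tensor products of mean zero functions. Also, every $\lambda\in(H^\rho)^*$ is given on $\calT$ by a locally integrable function. For $\rho=1$ this holds because $\phi\mapsto\lambda(P\phi)$ is locally bounded in the $L^2$ norm.

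\subsection{Commutators}\label{ss:com}
For $f,g,h\in C_c^\infty(\R^n)$ define
$$
\Pi^K(f,g,h)(w)=\sum_{U}(-1)^{|U|}\pv\iint\prod_{i=1}^tK_i(u_i,v_i)\,f(x-u)g(x-v)h(x)\ud u\ud v,
$$
where $x_i=w_i+u_i$ for $i\in U$ and $x_i=w_i$ otherwise. Here the tensor product of the distributions $\pv K_i$ acts on a test function of $(u,v)$. The result belongs to $\calT$, since the terms $U$ and $U\cup\{i\}$, $i\notin U$, cancel after integration in $w_i$. For $b\in L^1_{\textup{loc}}$ we set
$$
\Lambda_b(f,g,h)=\langle C_b^K(f,g),h\rangle:=\int b\,\Pi^K(f,g,h).
$$
For $r>1$ the norm of $C_b^K$ is the norm of this form on $L^p\times L^q\times L^s$, where $s:=r'$. The case $r\le1$ only occurs in Section \ref{sec:upper}, where $C_b^K(f,g)$ is the sum of an absolutely convergent series.

If $\kappa=(\kappa_1,\dots,\kappa_t)$ consists of bounded functions, we write
$$
\Lambda[\kappa](f,g,h)=\iiint\square b(x,y)\prod_{i=1}^t\kappa_i(x_i,y_i,z_i)\,f(y)g(z)h(x)\ud x\ud y\ud z.
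$$
This converges absolutely for bounded compactly supported $f,g,h$.

\subsection{Truncations}
Let $\chi$ be a smooth radial function on $\R^{2d}$ that is supported in the unit ball and equals one on the ball of radius $1/2$. For a kernel $K$ on $\R^d$, an integer $j$ and a finite interval $J\subset\Z$ let
$$
K^j=K\cdot\big(\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)\big),\qquad K^J=\sum_{j\in J}K^j.
$$
Let $A_K^J$ be convolution with the $C_c^\infty$ function
$$
w\mapsto\int K^J(u,w)\ud u-\int K^J(u,u+w)\ud u.
$$
Its symbol is $\sum_{j\in J}a_K^0(2^j\eta)$, where $a_K^0(\eta)=\wh{K^0}(0,\eta)-\wh{K^0}(-\eta,\eta)$ is a Schwartz function that vanishes at the origin. As $J\uparrow\Z$, these symbols converge to $a_K$ with all derivatives, locally uniformly in $\R^d\setminus\{0\}$.

For $K=(K_1,\dots,K_t)$ and $J=J_1\times\dots\times J_t$ we put $A_K^J=\bigotimes_iA_{K_i}^{J_i}$. We write $\Lambda^J$ for $\Lambda[\kappa]$ with $\kappa_i=K_i^{J_i}(x_i-y_i,x_i-z_i)$. If $g$ is bounded and compactly supported, then $\Lambda^J(f,g,h)$ makes sense for all bounded $f$ and $h$. By Fubini's theorem,
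\begin{equation}\label{eq:one}
\Lambda^J(1,g,1)=\int b\,A_K^Jg.
\end{equation}

\section{Averaging kernels and a covering lemma}
In this section and the next we fix $1<p,q,s<\infty$, a function $b\in L^1_{\textup{loc}}$ and non-zero kernels $K=(K_1,\dots,K_t)$. We assume that $\Lambda_b$ has finite norm $N$ on $L^p\times L^q\times L^s$.

\subsection{Averaging kernels}
We first show that any of the kernels can be truncated or replaced by an average. The device of dividing by the kernel goes back to Janson \cite{Ja}.

\begin{lem}\label{lem:ave}
Let $\nu$ range over a finite set. Suppose that each $\kappa_{\nu,i}(x,y,z)$ is either a truncation $K_i^J(x-y,x-z)$ or an averaging kernel $|Q|^{-2}1_Q(x)1_Q(y)1_Q(z)$, where the interval $J$ and the cube $Q\subset\R^{n_i}$ may depend on $\nu$ and $i$. Then for bounded compactly supported functions
\begin{equation}\label{eq:ave}
\sum_\nu|\Lambda[\kappa_\nu](f_\nu,g_\nu,h_\nu)|\lesssim N\|f_\nu\|_{L^p(\ell^2)}\|g_\nu\|_{L^q(\ell^2)}\|h_\nu\|_{L^s(\ell^2)}.
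\end{equation}
\end{lem}

\begin{proof}
Assume first that the functions are smooth. If $\varepsilon_\nu$ and $\varepsilon'_\nu$ are independent random signs, then
$$
\sum_\nu\Lambda_b(f_\nu,g_\nu,h_\nu)=\E\,\Lambda_b\Big(\sum_\nu\varepsilon_\nu f_\nu,\sum_\nu\varepsilon'_\nu g_\nu,\sum_\nu\varepsilon_\nu\varepsilon'_\nu h_\nu\Big).
$$
We may multiply each $h_\nu$ by a unimodular constant. The inequalities of H\"older and Kahane--Khintchine therefore give \eqref{eq:ave} with $\Lambda_b$ in place of every $\Lambda[\kappa_\nu]$.

Next, let $\kappa_i=(K_i\varphi_i)(x_i-y_i,x_i-z_i)$, where $\varphi_i\in C_c^\infty(\R^{2n_i}\setminus\{0\})$ and $\|\wh{\varphi_i}\|_{L^1}\lesssim1$. Fourier inversion for $\varphi=\bigotimes_i\varphi_i$ yields
\begin{equation}\label{eq:mod}
\Lambda[\kappa](f,g,h)=\iint\wh\varphi(\xi,\eta)\,\Lambda_b(e_{-\xi}f,e_{-\eta}g,e_{\xi+\eta}h)\ud\xi\ud\eta.
\end{equation}
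Thus $|\Lambda[\kappa](f,g,h)|\lesssim|\Lambda_b(e_{-\xi}f,e_{-\eta}g,e_{\xi+\eta}h)|$ for some $\xi$ and $\eta$. Modulations do not change the right side of \eqref{eq:ave}. So \eqref{eq:ave} holds for kernels of this form, with $\varphi_i$ depending on $\nu$. By mollification it holds for all bounded compactly supported functions. This covers the truncations, for which $\varphi_i$ is a difference of two dilates of $\chi$.

It remains to express an averaging kernel by such kernels. We work in one parameter and omit the index $i$, writing $d=n_i$. As $K$ is homogeneous and non-zero, it has no zeros in $(u_0,v_0)+[-2,2]^{2d}$ for some distant point $(u_0,v_0)$. Fix $\varphi\in C_c^\infty(\R^{2d}\setminus\{0\})$ with $K\varphi=1$ on $(u_0,v_0)+[-1,1]^{2d}$. Let $Q$ be a cube of side length $\ell$, and let $B$ be the form $\Lambda[\kappa]$ that corresponds to $K\varphi(\cdot/\ell)$. For every translate $Q'$ of $Q$ this kernel equals $|Q|^{-2}$ when
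$$
x\in Q',\qquad y\in Q'-\ell u_0,\qquad z\in Q'-\ell v_0.
$$
Put $Q^\pm=Q\pm\ell u_0$ and write
\begin{align*}
b(x)-b(y)={}&\big(b(x)-\langle b\rangle_{Q^-}\big)-\big(\langle b\rangle_Q-\langle b\rangle_{Q^-}\big)\\
&+\big(\langle b\rangle_{Q^+}-b(y)\big)-\big(\langle b\rangle_{Q^+}-\langle b\rangle_Q\big).
\end{align*}
Integrating against $|Q|^{-2}f(y)g(z)h(x)$ over $Q^3$, we find that the form with the averaging kernel equals
\begin{equation}\label{eq:chain}
\begin{split}
&B\big(\langle f\rangle_Q1_{Q^-},\ \langle g\rangle_Q1_{Q-\ell v_0},\ (h-\langle h\rangle_Q)1_Q\big)\\
&\qquad+B\big((f-\langle f\rangle_Q)1_Q,\ \langle g\rangle_Q1_{Q^+-\ell v_0},\ \langle h\rangle_Q1_{Q^+}\big).
\end{split}
\end{equation}
Every argument here depends linearly on $f$, $g$ or $h$, and is dominated by the maximal function of that input. By Fubini's theorem we can use \eqref{eq:chain} in each parameter that carries an averaging kernel. This gives at most $2^t$ terms of the type already treated, with arguments dominated by $Mf_\nu$, $Mg_\nu$ and $Mh_\nu$. Now apply \eqref{eq:FS}.
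\end{proof}

Take averaging kernels in all parameters, with $Q=\prod_iQ_i$. Let $f=g=1_Q$ and $h=\bigotimes_i\vartheta_i$, where $|\vartheta_i|\le1_{Q_i}$ and $\int\vartheta_i=0$. Only the term $b(x)$ of $\square b$ survives, and we get
\begin{equation}\label{eq:local}
\Big|\int b\,(\vartheta_1\otimes\dots\otimes\vartheta_t)\Big|\lesssim N|Q|^{1/p+1/q+1/s}.
\end{equation}

\subsection{Covering lemma}
The following observation is the basic step in the covering lemmas of \cite{Jo2,Pi}.

\begin{lem}\label{lem:cover}
Let $\calR$ be a finite collection of dyadic rectangles in $\R^V$ with union $G$. Fix $i\in V$ and $k\ge1$, and write the rectangles as $I\times R'$ with $I\subset\R^{n_i}$. Suppose that $I^{(k)}\times R'\not\subset G^*$ whenever $I\times R'\in\calR$. Then there are sets $D_I\subset\R^V$ such that
$$
\sum_I1_{D_I}\le k1_G\qquad\text{and}\qquad|R\cap D_I|\ge|R|/2\quad\text{for all }R=I\times R'\in\calR.
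$$
\end{lem}

\begin{proof}
Let $F_I=\{x'\colon I\times\{x'\}\subset G\}$ and $D_I=I\times(F_I\setminus F_{I^{(k)}})$. A point $(x_i,x')$ lies in $D_I$ only if $I$ is one of the $k$ largest dyadic cubes with $x_i\in I$ and $I\times\{x'\}\subset G$. This proves the first claim. If $I\times R'\in\calR$, then $R'\subset F_I$. Moreover $|R'\cap F_{I^{(k)}}|\le|R'|/2$, since otherwise $I^{(k)}\times R'\subset G^*$.
\end{proof}

\section{Commutators acting on bounded functions}
Fix $J=J_1\times\dots\times J_t$. No constant below depends on $J$. For $V\subset\{1,\dots,t\}$, a rectangle $Q\subset\R^{V^c}$ and a function $g$ on $\R^V$ we set
$$
\Lambda_{V,Q}(f,g,h)=\Lambda[\kappa](f,1_Q\otimes g,h),
$$
where $\kappa_i$ is the truncation $K_i^{J_i}$ for $i\in V$, and the averaging kernel of $Q_i$ for $i\notin V$. After integration in $z_i$, a parameter $i\notin V$ contributes the factor $|Q_i|^{-1}1_{Q_i}(x_i)1_{Q_i}(y_i)$. The form is defined for all bounded $f,h$ on $\R^n$ if $g$ is bounded and compactly supported.

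The next estimate is the main step of the paper. The functions $f_\nu$ and $h_\nu$ may be spread over the whole space, but we pay for them only on the set that carries $g_\nu$.

\begin{prop}\label{prop:main}
Let $V\subset\{1,\dots,t\}$. For each $\nu$ in a finite set let $Q_\nu\subset\R^{V^c}$ be a rectangle, and let $\calR_\nu$ be a finite collection of dyadic rectangles in $\R^V$ with union $\Omega_\nu$. Suppose that
$$
g_\nu=\sum_{R\in\calR_\nu}g_{\nu,R}\psi_R,\qquad\|f_\nu\|_{L^\infty}\le\alpha_\nu,\qquad\|h_\nu\|_{L^\infty}\le\beta_\nu.
$$
Then, with $E_\nu=Q_\nu\times\Omega_\nu$,
\begin{equation}\label{eq:prop}
\begin{split}
&\sum_\nu|\Lambda_{V,Q_\nu}(f_\nu,g_\nu,h_\nu)|\\
&\qquad\lesssim N\|\alpha_\nu1_{E_\nu}\|_{L^p(\ell^2)}\|1_{Q_\nu}\otimes Sg_\nu\|_{L^q(\ell^2)}\|\beta_\nu1_{E_\nu}\|_{L^s(\ell^2)}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|V|$. If $V=\emptyset$, then $g_\nu$ is a constant and the form only involves the values of $f_\nu$ and $h_\nu$ on $Q_\nu$. The claim is then a case of Lemma \ref{lem:ave}. Let now $V=\{1,\dots,m\}$, after relabelling, and assume the claim for all proper subsets of $V$. We drop the index $\nu$ while it is fixed.

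\smallskip
\emph{Step 1: the local part.} Put $\Omega^0=\Omega$ and $\Omega^i=(\Omega^{i-1})^*$. For $R=I_1\times\dots\times I_m\in\calR$ define $R^0=R$ and
$$
R^i=\wh I_1\times\dots\times\wh I_i\times I_{i+1}\times\dots\times I_m,\qquad i=1,\dots,m,
$$
where $\wh I_i=\wh I_i(R)$ is the largest dyadic cube containing $I_i$ for which $R^i\subset\Omega^i$. It exists, since $R^{i-1}\subset\Omega^{i-1}\subset\Omega^i$ and $|\Omega^i|<\infty$. Let $\wt\Omega$ be the union of the concentric dilates $(c+4)R^m$, $R\in\calR$, and let $\wt E=Q\times\wt\Omega$. We have $1_{\wt E}\lesssim M^{m+1}1_E$. By Lemma \ref{lem:ave}, \eqref{eq:FS} and the $\ell^2$-valued square function estimate, the sum
$$
\sum_\nu|\Lambda_{V,Q_\nu}(1_{\wt E_\nu}f_\nu,g_\nu,1_{\wt E_\nu}h_\nu)|
$$
is dominated by the right side of \eqref{eq:prop}.

We are left with the pairs $(1_{\wt E^c}f,h)$ and $(1_{\wt E}f,1_{\wt E^c}h)$. We may therefore assume from now on that
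\begin{equation}\label{eq:vanish}
f(y)h(x)=0\qquad\text{whenever }x,y\in\wt E.
\end{equation}

\emph{Step 2: removing the small scales.} For $R\in\calR$ and $i\in V$ let $K_{i,R}$ be the sum of the $K_i^j$ with $j\in J_i$ and $2^j>\ell(\wh I_i)$. Suppose that $z_i\in cI_i$ and that $K_i^{J_i}-K_{i,R}$ does not vanish at $(x_i-y_i,x_i-z_i)$. Then $x_i,y_i\in(c+4)\wh I_i$. By \eqref{eq:vanish}, the kernel $\prod_{i\in V}(K_i^{J_i}-K_{i,R})$ thus gives zero when tested on $(f,\psi_R,h)$. Expanding this product, we see that in $\Lambda_{V,Q}(f,\psi_R,h)$ we may replace $\prod_{i\in V}K_i^{J_i}$ by
$$
\sum_{\emptyset\ne U\subset V}(-1)^{|U|+1}\prod_{i\in U}K_{i,R}\prod_{i\in V\setminus U}K_i^{J_i}.
$$

Fix $U$. For $i\in U$ split $K_{i,R}$ into its pieces $K_i^{j_i}$, and write $2^{j_i}=2^{k_i}\ell(I_i)$ with $k_i\ge1$. Fix also $k=(k_i)_{i\in U}$ and let $|k|=\sum_ik_i$. The rectangles that contribute belong to
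$$
\calR^k=\{R\in\calR\colon2^{k_i}\ell(I_i)>\ell(\wh I_i)\text{ for all }i\in U\}.
$$
We sort them by their factor $I=\prod_{i\in U}I_i$. Let
$$
g_I=|I|^{-1/2}\sum_{R'\colon I\times R'\in\calR^k}g_{I\times R'}\psi_{R'},
$$
and let $\Omega_I\subset\R^{V\setminus U}$ be the union of the rectangles $R'$ in this sum. Only those $I$ are considered for which the sum is non-empty and $j_i\in J_i$ for $i\in U$.

\smallskip
\emph{Step 3: reduction to fewer parameters.} For $i\in U$ let $P_i$ be the cube with the same centre as $I_i$ and side length $2(c+4)2^{j_i}$. The function
$$
\theta_i(x_i,y_i)=\int K_i^{j_i}(x_i-y_i,x_i-z_i)\psi_{I_i}(z_i)\ud z_i
$$
is supported in $\frac12P_i\times\frac12P_i$. Taylor's formula in $z_i$ and the vanishing moments of $\psi_{I_i}$ give
$$
|\partial^\gamma\theta_i|\lesssim_\gamma2^{-Lk_i}|I_i|^{1/2}|P_i|^{-2}\ell(P_i)^{-|\gamma|}
$$
for all multi-indices $\gamma$. Expanding in a Fourier series on $P_i\times P_i$ and using $|I_i|\le|P_i|$, we obtain
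$$
\theta_i(x_i,y_i)=\frac{1_{P_i}(x_i)1_{P_i}(y_i)}{|P_i||I_i|^{1/2}}\sum_{\xi,\eta}c_{\xi,\eta}\,e_\xi(x_i)e_\eta(y_i),\qquad\sum_{\xi,\eta}|c_{\xi,\eta}|\lesssim2^{-Lk_i}.
$$
We absorb the exponentials in $f$ and $h$. With $P_I=\prod_{i\in U}P_i$, it follows that the contribution of $(U,k,I)$ is bounded by a constant times
$$
2^{-L|k|}\,|\Lambda_{V\setminus U,\,Q\times P_I}(f_I,g_I,h_I)|,
$$
where $f_I$ and $h_I$ are suitable modulations of $f$ and $h$.

We restore the index $\nu$ and apply the induction hypothesis to the family indexed by the pairs $(\nu,I)$. In each of the three resulting norms we replace $P_I$ by $I$, which by \eqref{eq:FS} costs at most a constant times $2^{n|k|}$. Since
$$
\sum_I1_I\otimes(Sg_{\nu,I})^2\le(Sg_\nu)^2,
$$
the total contribution of $(U,k)$ is bounded by a constant times
\begin{equation}\label{eq:Uk}
\begin{split}
2^{(3n-L)|k|}N\,&\|\alpha_\nu1_{Q_\nu\times I\times\Omega_{\nu,I}}\|_{L^p(\ell^2)}\\
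&\times\|1_{Q_\nu}\otimes Sg_\nu\|_{L^q(\ell^2)}\|\beta_\nu1_{Q_\nu\times I\times\Omega_{\nu,I}}\|_{L^s(\ell^2)}.
\end{split}
\end{equation}
In the first and the last norm the $\ell^2$ sum runs over $(\nu,I)$.

\smallskip
\emph{Step 4: the covering argument.} We claim that
\begin{equation}\label{eq:claim}
\|\alpha_\nu1_{Q_\nu\times I\times\Omega_{\nu,I}}\|_{L^p(\ell^2)}\lesssim\Big(\prod_{i\in U}k_i\Big)^{1/2}\|\alpha_\nu1_{E_\nu}\|_{L^p(\ell^2)}.
\end{equation}
List $U$ in decreasing order, $i_1>\dots>i_a$, and drop $\nu$ again. Set $G_0=\Omega^{i_1-1}$. For $1\le l\le a$ let $G_l=G_l(I_{i_1},\dots,I_{i_l})$ be the union of the rectangles $R^{i_l-1}$, taken over those $R\in\calR^k$ whose factors in the parameters $i_1,\dots,i_l$ are the given cubes.

Fix $l$ and the cubes $I_{i_1},\dots,I_{i_{l-1}}$, and write $i=i_l$. Consider the rectangles $R^{i-1}$, where $R\in\calR^k$ has these factors, and let $G$ be their union. The rectangles $R^j$ increase with $j$, so $G\subset G_{l-1}$. We also have $G\subset\Omega^{i-1}$, and hence $G^*\subset\Omega^i$. The $i$th factor of $R^{i-1}$ is still $I_i$. By the definition of $\calR^k$, the cube $I_i^{(k_i)}$ strictly contains $\wh I_i$. Replacing $I_i$ by $I_i^{(k_i)}$ in $R^{i-1}$ therefore produces a rectangle that is not contained in $\Omega^i$, and so not in $G^*$. Lemma \ref{lem:cover} now gives sets $D=D(I_{i_1},\dots,I_{i_l})$ with
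$$
1_{Q\times G_l}\le2M1_{Q\times D}\qquad\text{and}\qquad\sum_{I_{i_l}}1_D\le k_{i_l}1_{G_{l-1}}.
$$
By \eqref{eq:FS},
$$
\|\alpha_\nu1_{Q_\nu\times G_{\nu,l}}\|_{L^p(\ell^2)}\lesssim k_{i_l}^{1/2}\|\alpha_\nu1_{Q_\nu\times G_{\nu,l-1}}\|_{L^p(\ell^2)},
$$
where each $\ell^2$ sum runs over $\nu$ and the cubes on which the set depends. We iterate this for $l=a,\dots,1$. As $I\times\Omega_I\subset G_a$ and $1_{Q\times G_0}\lesssim M^m1_E$, we arrive at \eqref{eq:claim}.

The same bound holds with $\beta_\nu$ and $s$. Since $\prod_ik_i\le2^{|k|}$ and $L=3n+2$, the quantity \eqref{eq:Uk} is dominated by $2^{-|k|}$ times the right side of \eqref{eq:prop}. Summing over $k$ and $U$ closes the induction.
\end{proof}

We combine this with the Chang--Fefferman decomposition by level sets of the square function \cite{CF1}.

\begin{prop}\label{prop:A}
Let $1/\rho=1/p+1/q+1/s\le1$. For every finite wavelet sum $g$ on $\R^n$ we have, uniformly in $J$,
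\begin{equation}\label{eq:A}
\Big|\int b\,A_K^Jg\Big|\lesssim N\|g\|_{H^\rho}.
\end{equation}
\end{prop}

\begin{proof}
For $\nu\in\Z$ let $O_\nu=\{Sg>2^\nu\}$. Every $R$ with $g_R\ne0$ belongs to exactly one of the collections
$$
\calR_\nu=\{R\colon g_R\ne0,\ |R\cap O_\nu|>|R|/2\ge|R\cap O_{\nu+1}|\}.
$$
The union $\Omega_\nu$ of $\calR_\nu$ is contained in $O_\nu^*$. For $1<w<\infty$, \eqref{eq:FS} and summation of a geometric series give
\begin{equation}\label{eq:geo}
\|2^{\nu\rho/w}1_{\Omega_\nu}\|_{L^w(\ell^2)}\lesssim\|2^{\nu\rho/w}1_{O_\nu}\|_{L^w(\ell^2)}\lesssim\|Sg\|_{L^\rho}^{\rho/w}.
\end{equation}
Define the constant functions $f_\nu=2^{\nu\rho/p}$ and $h_\nu=2^{\nu\rho/s}$, and let
$$
g_\nu=2^{\nu\rho/q-\nu}\sum_{R\in\calR_\nu}g_R\psi_R.
$$
By \eqref{eq:one} we have $\int b\,A_K^Jg=\sum_\nu\Lambda^J(f_\nu,g_\nu,h_\nu)$. For $R\in\calR_\nu$ there holds $1_R\le2M1_{R\setminus O_{\nu+1}}$, and
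$$
\sum_{R\in\calR_\nu}|g_R|^2\frac{1_{R\setminus O_{\nu+1}}}{|R|}\le4^{\nu+1}1_{\Omega_\nu}.
$$
Hence \eqref{eq:FS} gives $\|Sg_\nu\|_{L^q(\ell^2)}\lesssim\|2^{\nu\rho/q}1_{\Omega_\nu}\|_{L^q(\ell^2)}$. Apply Proposition \ref{prop:main} with $V=\{1,\dots,t\}$, and then \eqref{eq:geo} with $w=p,q,s$. The three powers of $\|Sg\|_{L^\rho}$ add up to one.
\end{proof}

\begin{rem}\label{rem:small}
The following refinement is needed only for compactness. Let $N^{i,\delta}$ be the norm of the form obtained from $\Lambda_b$ by replacing $K_i$ with $K_i\chi(\cdot/\delta)$. Suppose that $J_i\subset(-\infty,j_0]$. In the proof of \eqref{eq:A} every averaging cube in $\R^{n_i}$ then has side length $O(2^{j_0})$. So all the functions $\varphi_i$ that occur in Lemma \ref{lem:ave} are supported in a ball $B(0,C2^{j_0})$. If $\delta\ge2C2^{j_0}$, then $K_i\varphi_i=K_i\chi(\cdot/\delta)\varphi_i$, and \eqref{eq:A} holds with $N^{i,\delta}$ in place of $N$.
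\end{rem}

\section{Commutators of doubly odd kernels}\label{sec:upper}
We use the linear upper bound of Lacey, Petermichl, Pipher and Wick \cite{LPPW}, see also \cite{DO,Ai}. It is independent of the lower bounds discussed in the introduction. We need it in the following form. Let $k_i\in C_c^\infty(\R^{n_i})$ satisfy $|\wh{k_i}|\le1$ and $|\partial^\gamma k_i(u)|\le|u|^{-n_i-|\gamma|}$ for all $\gamma$ up to a sufficiently large order depending on $n$. Then
\begin{equation}\label{eq:lin}
\Big\|\int\square b(\cdot,y)\prod_ik_i(\cdot-y_i)f(y)\ud y\Big\|_{L^w}\lesssim\|b\|_{(\sigma)}\|f\|_{L^p}
\end{equation}
for $\sigma=\infty$ and $1<w=p<\infty$. The estimate also holds for $\sigma<\infty$ and $1/w=1/p+1/\sigma<1$. In that case we may assume that $b\in L^\sigma$, and each term of $\square b$ gives multiplication by $b$ between two tensor products of Calder\'on--Zygmund operators.

\begin{prop}\label{prop:upper}
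Let $K_1,\dots,K_t$ be doubly odd. Let $1<p,q<\infty$ and $1<\sigma\le\infty$ satisfy $1/p+1/\sigma<1$, and put $1/r=1/p+1/q+1/\sigma$. Then
$$
\|C_b^K(f,g)\|_{L^r}\lesssim\|b\|_{(\sigma)}\|f\|_{L^p}\|g\|_{L^q}.
$$
\end{prop}

\begin{proof}
The function $K_i^0$ is smooth, doubly odd and supported in the unit ball. Expand it in a Fourier series on $[-2,2]^{2n_i}$, multiply by even cut-offs in $u$ and in $v$, and take odd parts in both variables. This gives
$$
K_i^0(u,v)=\sum_{\mu_i\in\Z^{2n_i}}c_{\mu_i}\phi_{\mu_i}(u)\theta_{\mu_i}(v).
$$
The coefficients decay rapidly. The functions $\phi_{\mu_i}$ and $\theta_{\mu_i}$ are odd and supported in $[-2,2]^{n_i}$, and each of their derivatives is bounded by a polynomial in $|\mu_i|$.

For $\mu=(\mu_i)$ and $j\in\Z^t$ let $c_\mu=\prod_ic_{\mu_i}$ and $\phi_{\mu,j}(u)=\prod_i2^{-j_in_i}\phi_{\mu_i}(2^{-j_i}u_i)$, and define $\theta_{\mu,j}$ in the same way. The operator that corresponds to $\Lambda^J$ is
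\begin{equation}\label{eq:series}
\sum_\mu c_\mu\sum_{j\in J}D_{\mu,j}f\cdot(\theta_{\mu,j}*g),\qquad D_{\mu,j}f(x)=\int\square b(x,y)\phi_{\mu,j}(x-y)f(y)\ud y.
\end{equation}
Take $t$ independent sequences $\varepsilon^1,\dots,\varepsilon^t$ of random signs. As the $\phi_{\mu_i}$ have mean zero, the operator $\sum_{j\in J}\varepsilon^1_{j_1}\cdots\varepsilon^t_{j_t}D_{\mu,j}$ is of the form \eqref{eq:lin}, up to a factor $O((1+|\mu|)^C)$. Khintchine's inequality gives
$$
\|D_{\mu,j}f\|_{L^w(\ell^2)}\lesssim(1+|\mu|)^C\|b\|_{(\sigma)}\|f\|_{L^p},\qquad1/w=1/p+1/\sigma,
$$
where the $\ell^2$ sum runs over $j\in\Z^t$. By the Littlewood--Paley inequality we also have $\|\theta_{\mu,j}*g\|_{L^q(\ell^2)}\lesssim(1+|\mu|)^C\|g\|_{L^q}$.

Use the Cauchy--Schwarz inequality in $j$ and H\"older's inequality in $x$. Then sum over $\mu$, using the subadditivity of $\|\cdot\|_{L^r}^r$ if $r<1$. We find that the series \eqref{eq:series} with $J=\Z^t$ converges absolutely almost everywhere and in $L^r$, and obeys the asserted bound. For $r\le1$ its sum is the definition of $C_b^K(f,g)$. For $r>1$ it agrees with the earlier definition, because $\Lambda^J\to\Lambda_b$ on test functions.
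\end{proof}

\section{Synthesis: Proofs of the main results}
It remains to invert the multipliers in \eqref{eq:A}. Nothing has been assumed about the growth of $b$, so we first use \eqref{eq:local} to let $b$ act on functions without compact support.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N<\infty$ be the maximum in the statement. Put $s=r'$, and $\sigma=\infty$ in the first case. Then $\rho=\sigma'$ satisfies $1/\rho=1/p+1/q+1/s$, and we must show that $\|b\|_{(\sigma)}\lesssim N$.

On $\R^d$ consider the norm $\|\phi\|_{\calY}=\sup_x(1+|x|)^{d+1/2}|\phi(x)|$. Let $\calY(\R^d)$ be the closure in this norm of the compactly supported continuous functions with mean zero. It contains all Schwartz functions with mean zero, and convolution with a $C_c^\infty$ function is bounded on it. Two subspaces are dense: the finite wavelet sums, and the functions with $\wh\phi\in C_c^\infty(\R^d\setminus\{0\})$, which we call band-limited. To see this, take $\phi\in C_c^\infty$ with mean zero, and subtract its coarse approximation from its fine approximation, using wavelet projections or smooth frequency cut-offs respectively. The fine approximations converge to $\phi$. The approximation at a large scale $2^j$ is $O(2^{-j(d+1)}(1+2^{-j}|x|)^{-d-1})$, so its norm is $O(2^{-j/2})$.

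Let $\phi\in\calY(\R^d)$ have compact support, and let $B_l=[-2^l,2^l]^d$. Telescoping the functions $1_{B_l}(\phi-\langle\phi\rangle_{B_l})$, $l\ge0$, we write $\phi$ as a finite sum of functions $\phi_l$ with
$$
\int\phi_l=0\qquad\text{and}\qquad|\phi_l|\lesssim2^{-l/2}|B_l|^{-1}1_{B_l}\|\phi\|_{\calY}.
$$
Since $\rho\ge1$, this decomposition and \eqref{eq:local} show that
$$
\Big\|\bigotimes_i\phi_i\Big\|_{H^\rho}\lesssim\prod_i\|\phi_i\|_{\calY}\qquad\text{and}\qquad\Big|\int b\bigotimes_i\phi_i\Big|\lesssim N\prod_i\|\phi_i\|_{\calY}
$$
for compactly supported $\phi_i\in\calY(\R^{n_i})$. Thus integration against $b$ extends to a linear functional $\lambda$ on the algebraic tensor product of the spaces $\calY(\R^{n_i})$, continuous in the factors. By Proposition \ref{prop:A} and the density of finite wavelet sums,
\begin{equation}\label{eq:lambda}
|\lambda(A_K^Jg)|\lesssim N\|g\|_{H^\rho}
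\end{equation}
for all $g$ in this tensor product, all $J$ and all $K\in\calK$.

Let $\phi$ be a finite sum of tensor products of band-limited functions. For $K\in\calK$ define $g_K$ by
\begin{equation}\label{eq:gK}
\wh{g_K}(\eta)=\wh\phi(\eta)\prod_{i=1}^t\frac{\overline{a_{K_i}(\eta_i)}}{\sum_{K'\in\calK_i}|a_{K'}(\eta_i)|^2}.
\end{equation}
By ellipticity the factors are smooth away from the origin and homogeneous of degree zero. So $g_K$ is a function of the same kind as $\phi$, and $\|g_K\|_{H^\rho}\lesssim\|\phi\|_{H^\rho}$. Let $A_K$ be the multiplier with symbol $\prod_ia_{K_i}(\eta_i)$. Then $\sum_KA_Kg_K=\phi$. As $J\uparrow\Z^t$, the tensor factors of $A_K^Jg_K$ converge to those of $A_Kg_K$ in the Schwartz topology. Now \eqref{eq:lambda} gives
$$
|\lambda(\phi)|\le\sum_{K\in\calK}\lim_J|\lambda(A_K^Jg_K)|\lesssim N\|\phi\|_{H^\rho}.
$$
By the density of band-limited functions this holds for all finite sums of tensor products of mean zero $C_c^\infty$ functions. For these $\lambda(\phi)=\int b\phi$, and by Section \ref{ss:bmo} they suffice to compute $\|b\|_{(\sigma)}$.
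\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
All the upper bounds are contained in Proposition \ref{prop:upper}. It remains to prove the lower bound for $b\in\BMO$ and $r\le1$. Let $N$ be the maximum of the norms on $L^p\times L^q\to L^r$. We interpolate with the upper bound on $L^4\times L^4\to L^2$, using the bilinear Riesz--Thorin theorem, which allows target exponents below one \cite{GM}. If $\theta<1$ is close to one, the intermediate target exponent, given by $1/r_\theta=(1-\theta)/r+\theta/2$, exceeds one. Theorem \ref{thm:main} at the intermediate exponents gives
$$
\|b\|_{\BMO}\lesssim N^{1-\theta}\|b\|_{\BMO}^\theta.
$$
Since $\|b\|_{\BMO}<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fact}]
Let $\Gamma$ be the absolutely convex hull of the functions $\Pi^K(f,g,h)$ with $K\in\calK$, $f,g,h\in C_c^\infty$ and $\|f\|_{L^p}\|g\|_{L^q}\|h\|_{L^s}\le1$. Suppose that $\lambda\in(H^\rho)^*$ satisfies $|\lambda|\le1$ on $\Gamma$. By Section \ref{ss:bmo} it is given on $\calT$ by some $b\in L^1_{\textup{loc}}$, and Theorem \ref{thm:main} shows that $\|\lambda\|\lesssim1$. By the bipolar theorem the closure of $\Gamma$ contains a ball of $H^\rho$ centred at the origin.

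For $\|F\|_{H^\rho}=1$, successive approximation now gives $F=\sum_{m\ge0}F_m$ with $F_m\in C2^{-m}\Gamma$ and $\|F_m\|_{H^\rho}\lesssim2^{-m}$. Each $F_m$ is a finite sum of terms of the required form. Write $F_m$ as $L_m$ consecutive copies of $F_m/L_m$, with $L_m$ so large that all partial sums within this block have norm $O(2^{-m})$. The resulting series converges to $F$. For doubly odd kernels Proposition \ref{prop:upper} and duality show that $\Gamma$ is bounded in $H^\rho$, which is the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
Suppose that all the $C_b^K$ are compact, and let $s=r'$. By Theorem \ref{thm:main} we have $b\in\BMO$. Given $\varepsilon>0$, compactness provides finitely many $F_l\in C_c^\infty(\R^n)$ such that
\begin{equation}\label{eq:net}
|\langle C_b^K(f,g),h\rangle|\le\varepsilon+\sum_l\Big|\int F_lh\Big|
\end{equation}
for all $K\in\calK$ and all $f,g,h$ in the unit balls of $L^p$, $L^q$ and $L^s$. Let $E^i_\tau$ be convolution in $x_i$ with $\tau^{-n_i}\zeta_i(\cdot/\tau)$. These operators are uniformly bounded on $\BMO$. We treat large scales, small scales and spatial decay in turn.

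The commutator of $E^i_\tau b$ is an average of translates of the commutator of $b$. The function $y_i\mapsto\int F_l\,h(\cdot+y_i)$ is bounded in $L^s(\R^{n_i})$, uniformly for $\|h\|_{L^s}\le1$. By \eqref{eq:net} the commutators of $E^i_\tau b$ thus have norm at most $\varepsilon+C_\varepsilon\tau^{-n_i/s}$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:large}
\lim_{\tau\to\infty}\|E^i_\tau b\|_{\BMO}=0.
\end{equation}

Next we show that the norms $N^{i,\delta}$ of Remark \ref{rem:small} tend to zero with $\delta$. Let $w=\min(s,2)$. The function $H_l(x_i)=\int F_lh\ud x_{\{i\}^c}$ is bounded in $L^w$, so $\wh{H_l}$ is bounded in $L^{w'}$. The formula \eqref{eq:mod}, applied to $\chi(\cdot/\delta)$ in the $i$th parameter only, and \eqref{eq:net} give
$$
N^{i,\delta}\lesssim\varepsilon+\sup_h\sum_l\iint|\wh\chi(\xi,\eta)|\Big|\wh{H_l}\Big(-\frac{\xi+\eta}\delta\Big)\Big|\ud\xi\ud\eta\le\varepsilon+C_\varepsilon\delta^{n_i/w'}.
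$$
Fix $\delta$ so that $N^{i,\delta}\lesssim\varepsilon$ for every $K$, and then $j_0$ as in Remark \ref{rem:small}. Let $\lambda$, $\phi$ and $g_K$ be as in \eqref{eq:lambda} and \eqref{eq:gK}, so that
$$
(\operatorname{Id}-E^i_\tau)^*\phi=\sum_KA_K(\operatorname{Id}-E^i_\tau)^*g_K.
$$
Split the symbol $a_{K_i}=\sum_ja_{K_i}^0(2^j\cdot)$ into the parts $j\le j_0$ and $j>j_0$. By Remark \ref{rem:small} and the limiting argument above, the first part contributes $O(\varepsilon\|\phi\|_{H^1})$ to the value of $\lambda$. The second part decays rapidly for $|\eta_i|>2^{-j_0}$. Its product with $1-\wh{\zeta_i}(-\tau\eta_i)$ is therefore a Mihlin symbol whose constants tend to zero with $\tau$, and it contributes $o(1)\|b\|_{\BMO}\|\phi\|_{H^1}$. We conclude that
\begin{equation}\label{eq:smallscale}
\lim_{\tau\to0}\|b-E^i_\tau b\|_{\BMO}=0.
\end{equation}

By \eqref{eq:large} and \eqref{eq:smallscale}, the continuous functions $b_\tau=\prod_i(E^i_\tau-E^i_{1/\tau})b$ converge to $b$ in $\BMO$ as $\tau\to0$. Fix $\tau$. The value $b_\tau(x)$ is a pairing of the type \eqref{eq:local}. The proof of that estimate, through \eqref{eq:mod} and \eqref{eq:chain}, evaluates $\Lambda_b$ only on triples whose last entry is supported within a bounded distance of $x$. So \eqref{eq:net} shows that $b_\tau(x)\to0$ as $x\to\infty$. Hence $b_\tau$ is a uniform limit of $C_c^\infty$ functions, and $b\in\VMO$.

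Conversely, let the kernels be doubly odd. By Proposition \ref{prop:upper} and density it is enough to consider $b=\bigotimes_ib_i$ with $b_i\in C_c^\infty$. The operator $D_{\mu,j}$ in \eqref{eq:series} is then a tensor product of one-parameter commutators. The $i$th of these has $L^p$ norm at most
$$
C_b(1+|\mu|)^C\min\big(2^{j_i},2^{-j_in_i/\max(p,p')}\big),
$$
by the Lipschitz property of $b_i$ for $j_i\le0$, and by the inequalities of H\"older and Young for $j_i>0$. The truncated operators \eqref{eq:series} therefore converge to $C_b^K$ in norm. Each of them has a kernel in $C_c^\infty(\R^{3n})$, and is thus compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} E. Airta, \emph{Two-weight commutator estimates: general multi-parameter framework}, Publ. Mat. 64 (2020).

\bibitem{AHLMO} E. Airta, T. Hyt\"onen, K. Li, H. Martikainen and T. Oikari, \emph{Off-diagonal estimates for bi-commutators}, Int. Math. Res. Not. IMRN (2022).

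\bibitem{Ch} L. Chaffee, \emph{Characterizations of bounded mean oscillation through commutators of bilinear singular integral operators}, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016).

\bibitem{CF1} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) 112 (1980), 179--201.

\bibitem{CF2} S.-Y. A. Chang and R. Fefferman, \emph{Some recent developments in Fourier analysis and $H^p$-theory on product domains}, Bull. Amer. Math. Soc. (N.S.) 12 (1985), 1--43.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) 103 (1976), 611--635.

\bibitem{DO} L. Dalenc and Y. Ou, \emph{Upper bound for multi-parameter iterated commutators}, Publ. Mat. 60 (2016).

\bibitem{DPV} K. Domelevo, S. Petermichl and A. Volberg, \emph{Strips and iterated commutators 2}, arXiv:2612.39782.

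\bibitem{FL} S. H. Ferguson and M. T. Lacey, \emph{A characterization of product BMO by commutators}, Acta Math. 189 (2002), 143--160.

\bibitem{GM} L. Grafakos and M. Masty{\l}o, \emph{Analytic families of multilinear operators}, Nonlinear Anal. 107 (2014).

\bibitem{HLW} Y. Han, J. Li and L. A. Ward, \emph{Hardy space theory on spaces of homogeneous type via orthonormal wavelet bases}, Appl. Comput. Harmon. Anal. 45 (2018).

\bibitem{HTV} I. Holmes, S. Treil and A. Volberg, \emph{Dyadic bi-parameter repeated commutator and dyadic product BMO}, arXiv:2101.00763.

\bibitem{Hy} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. 156 (2021).

\bibitem{Ja} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978).

\bibitem{Jo1} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana 1 (1985).

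\bibitem{Jo2} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986).

\bibitem{LPPW} M. T. Lacey, S. Petermichl, J. Pipher and B. D. Wick, \emph{Multiparameter Riesz commutators}, Amer. J. Math. 131 (2009).

\bibitem{LT} M. T. Lacey and E. Terwilleger, \emph{Hankel operators in several complex variables and product BMO}, Houston J. Math. 35 (2009).

\bibitem{LTW} M. T. Lacey, E. Terwilleger and B. D. Wick, \emph{Remarks on product VMO}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{LW} J. Li and B. D. Wick, \emph{Weak factorizations of the Hardy space $H^1(\R^n)$ in terms of multilinear Riesz transforms}, Canad. Math. Bull. 60 (2017).

\bibitem{LMV1} K. Li, H. Martikainen and E. Vuorinen, \emph{Bilinear Calder\'on--Zygmund theory on product spaces}, J. Math. Pures Appl. 138 (2020).

\bibitem{LMV2} K. Li, H. Martikainen and E. Vuorinen, \emph{Quasi--Banach estimates of commutators of bilinear bi-parameter singular integrals: paraproducts}, arXiv preprint, 2018.

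\bibitem{LPR} A. Limani, K.-M. Perfekt and E. Rydhe, \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, arXiv:2612.24626.

\bibitem{MLZ} T. Ma, Y. Lu and C. Zu, \emph{Nehari's problem on the polydisc and the Schatten class threshold for Helson forms}, arXiv:2612.27073.

\bibitem{Pi} J. Pipher, \emph{Journ\'e's covering lemma and its extension to higher dimensions}, Duke Math. J. 53 (1986).

\end{thebibliography}

\end{document}
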